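\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf e}

\title[Koornwinder--van Diejen system and quantum $K$-theory]{Koornwinder--van Diejen system and twisted quantum $K$-theory of type C flag variety}
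\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a five-parameter deformation of the torus-equivariant quantum $K$-ring of the type C flag variety by twisting its Gromov--Witten invariants. We prove that the deformed ring is presented by the conserved quantities of the classical Koornwinder--van Diejen system, with all five couplings free. When the couplings vanish, this is the presentation by the relativistic Toda lattice of type B due to Ikeda, Iwao, Kouno, Naito and Yamaguchi. We also show that the twisted $J$-function, up to a scalar series, is an eigenfunction of the quantum system.
\end{abstract}

\section{Introduction}

The quantum $K$-theory of a flag variety is governed by a $q$-difference Toda lattice. This was discovered in type A by Givental and Lee \cite{GL} and extended to the simply laced case in \cite{BF}. For the symplectic group, Kouno and Naito \cite{KN} obtained a Borel presentation, and Ikeda, Iwao, Kouno, Naito and Yamaguchi \cite{IIKNY} identified its relations with the conserved quantities of the relativistic Toda lattice of type B. More recently, relations attached to minuscule weights were found in \cite{BHIKY}, and a Toda presentation in every type was given in \cite{Toda}.

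The lattice of \cite{IIKNY} is a very degenerate member of the five-parameter family of Koornwinder \cite{Ko} and van Diejen \cite{vD1}. This family also contains the trigonometric Ruijsenaars--Schneider systems of types B, C, D and BC, and it degenerates to Toda chains with boundary interactions \cite{vDE}. The aim of this paper is to extend the theorem of \cite{IIKNY} to the whole family. We twist the invariants of $Sp_{2n}/B$ by bundles built from $\Lambda^2V\oplus V^{\oplus4}$, where $V=\CC^{2n}$, and prove that the resulting ring is presented by van Diejen's integrals (Theorem \ref{thm:main}). The twist involves fractional powers of the canonical bundle of the curve. The ring is new, and it reduces to that of Givental and Lee when the parameters vanish.

Some related results go beyond the Toda case. In type A, the quasimap quantum $K$-ring of the cotangent bundle is presented by the Ruijsenaars--Schneider system \cite{KPSZ}. For the other classical types, Bethe equations and $I$-functions have been studied through $q$-opers \cite{KSS} and gauge theory \cite{KLY}. To our knowledge, no quantum $K$-ring has been attached to the five-parameter system. Our choice of representation is suggested by Kato's exotic Springer theory \cite{Ka} and by Yoshida's work on Coulomb branches \cite{Yo}.

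The proof combines Givental's fixed point recursion \cite{Gi} with a rigidity argument in the spirit of \cite{Ok}. The main point is that the $J$-function is bounded in the equivariant parameters, although the individual fixed point contributions are not. We then obtain a difference equation from residue conditions and uniqueness, an idea used by Chalykh \cite{Ch1}.

\subsection*{Organization}
In Section \ref{sec:system}, we introduce the Hamiltonians and the twisted invariants, and state the main theorem. In Section \ref{sec:J}, we study the $J$-function. In Section \ref{sec:diff}, we derive its difference equations and prove the main theorem. The boundedness of the $J$-function is proved in Appendix \ref{app}.

\section{The integrable system and the quantum $K$-ring}\label{sec:system}

\subsection{Preliminaries}
Let $G=Sp_{2n}(\CC)$, with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. Put $X=G/B$, with base point $o$. We identify the weight and coroot lattices with $\ZZ^n=\bigoplus\ZZ\ve_i$. The positive roots are $R^+=\{\ve_i\pm\ve_j\ (i<j),\ 2\ve_i\}$. We write $d\ge0$ if $d$ is a sum of positive coroots, and define $Q^d$ by $Q^{\ve_i}=Q_iQ_{i+1}\cdots Q_n$.

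Write $R(T)=\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$. Then $R(G)=R(T)^W=\ZZ[\se_1,\dots,\se_n]$, where $\se_k(x)$ is the $k$-th elementary symmetric polynomial in $x_1,x_1^{-1},\dots,x_n,x_n^{-1}$. Let $\cL_\lambda$ be the homogeneous line bundle with character $x^\lambda$ at $o$. It has degree $-\langle\lambda,d\rangle$ on a curve of degree $d$. The cotangent weights at $o$ are the positive roots.

The five parameters are $\ba=(a_0,\dots,a_4)$, and we also write $t=a_0$. Set
\[
N_0=\Lambda^2V,\quad R_0^+=\{\ve_i\pm\ve_j\mid i<j\},\qquad
N_j=V,\quad R_j^+=\{\ve_1,\dots,\ve_n\}\quad(1\le j\le4).
\]
Let $N_j^+\subset N_j$ be the $B$-submodule with weights $R_j^+$. The bundle $\cE_j=G\times^B(N_j/N_j^+)$ is globally generated.

\subsection{The Hamiltonians}
Put $y_i=t^{n-i}Q_i\cdots Q_n$, $\tau_i=a_1t^{n-i}$, $h=a_1a_2a_3a_4$ and $v_\pm(u)=(1-t^{\pm1}u)/(1-u)$. Define
\begin{align*}
B_i^+&=\frac{(1-hy_i)\prod_{2\le j\le4}(1-a_1a_jy_i)}{(1-hy_i^2)^2}
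\prod_{k\ne i}v_+(hy_iy_k)\prod_{k>i}v_+\Bigl(\frac{y_i}{y_k}\Bigr)\prod_{k<i}v_-\Bigl(\frac{y_k}{y_i}\Bigr),\\
B_i^-&=\frac{(1-y_i)\prod_{2\le j<l\le4}(1-a_ja_ly_i)}{(1-hy_i^2)^2}
\prod_{k\ne i}v_-(hy_iy_k)\prod_{k>i}v_-\Bigl(\frac{y_i}{y_k}\Bigr)\prod_{k<i}v_+\Bigl(\frac{y_k}{y_i}\Bigr).
\end{align*}
Both are power series in $Q$ over $\ZZ[\ba]$ with constant term $1$. The \emph{Koornwinder--van Diejen Hamiltonian} is
\begin{equation}\label{eq:H}
H=\sum_{i=1}^n\Bigl(B_i^+(z_i^{-1}-\tau_i^{-1})+B_i^-(z_i-\tau_i)+\tau_i+\tau_i^{-1}\Bigr).
\end{equation}
We use the Poisson bracket of \cite{IIKNY}, namely $\{Q^d,z^\lambda\}=\langle\lambda,d\rangle Q^dz^\lambda$ and $\{Q_i,Q_j\}=\{z_i,z_j\}=0$.

\begin{example}\label{ex:toda}
Let $a_3=a_4=0$. Applying Macdonald's first operator to $1$ and to $\sum y_i$, one finds that the part of $H$ independent of $z$ is $(a_1+a_2)\sum y_i$. Hence, at $t=0$,
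\[
H=F_1+(a_1+a_2)Q_n-a_1a_2Q_n(1-Q_{n-1})z_n^{-1}.
\]
Here $F_1=\sum_i\bigl((1-Q_i)z_i+(1-Q_{i-1})z_i^{-1}\bigr)$, with $Q_0=0$, is the type B Hamiltonian of \cite{IIKNY}.
\end{example}

\begin{lemma}\label{lem:unique}
For $f\in R(G)$, there is at most one power series $H_f$ in $Q$, with Laurent polynomials in $z$ as coefficients, such that $H_f|_{Q=0}=f(z)$ and $\{H,H_f\}=0$. The same holds with $F_1$ in place of $H$.
\end{lemma}
\begin{proof}
Let $Q^dg(z)$ be a minimal nonzero term in the difference of two such series. Then $d\neq0$. Since $H$ and $F_1$ reduce to $\se_1(z)$ at $Q=0$, the coefficient of $Q^d$ in the bracket is $\pm g\sum_i\langle\ve_i,d\rangle(z_i-z_i^{-1})$, which is nonzero.
\end{proof}

\begin{rem}
By this lemma, the $H_f$ are the classical limits of van Diejen's commuting operators \cite{vD1}, which are rational in $Q$. A $2n\times2n$ Lax matrix for this system was constructed by Chalykh \cite{Ch2}.
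\end{rem}

\subsection{The twisted invariants}
Fix rational numbers $\kappa_0$ and $\kappa=\kappa_1=\dots=\kappa_4$ such that
\begin{equation}\label{eq:window}
0<\kappa_0<1,\qquad \kappa>\tfrac38,\qquad 2\kappa+(n-1)\kappa_0<1.
\end{equation}
For instance, take $\kappa=2/5$ and $\kappa_0=1/(5n)$. Put $\theta_j=1-\kappa_j$, and let $r$ be an even common denominator.

Let $p_1,p_2,p_3$ be distinct points of $\PP^1$. For $k\in\{0,3\}$, consider genus zero stable maps to $\PP^1\times X$ of degree $(1,d)$ with $k$ marked points, the $i$-th lying over $p_i$. They form a smooth proper stack with normal crossing boundary \cite{FP}, which is $\overline M_{0,3}(X,d)$ when $k=3$. One component of the curve, the \emph{main component}, maps isomorphically to $\PP^1$, and each node cuts off a \emph{tail}. Let $\cG_{d,k}$ be the smooth stack obtained by adjoining an $r$-th root of the smoothing parameter of every node \cite{MO}. Write $\pi:\Sigma\to\cG_{d,k}$ for the pullback of the universal curve, and $f:\Sigma\to X$ for the universal map.

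Near a node write $uv=\delta$, where $v$ is the coordinate on the tail. Let $\delta'$ be the product of the smoothing parameters of the nodes between this node and the main component. The tails of degree $d'$ sweep out a Cartier divisor $K_{d'}$, and $K=\sum K_{d'}$ has local equation $\delta'u$. It is the relative canonical divisor of $\Sigma$ over $\PP^1\times\cG_{d,k}$. For $\theta=\theta_j$, the Weil divisor $\theta K$ is integral, and we set $\cS_\theta=\cO_\Sigma(\theta K)$. This is a torsion-free root in the sense of \cite{Ja}. Near the node it is generated by
\begin{equation}\label{eq:gens}
e_1=\delta'^{-\theta},\quad e_2=(\delta'\delta)^{-\theta}v,\qquad\text{with}\quad ve_1=\delta^\theta e_2,\quad ue_2=\delta^{1-\theta}e_1 .
\end{equation}
Thus $\cS_\theta$ is flat. On each fiber it is the direct sum of $\cO$ on the main component and $\cO(-1)$ on every other component. Therefore $f^*\cE_j\otimes\cS_{\theta_j}$ has no higher direct images, and its direct image is a vector bundle. With $\lambda_{-a}=\sum_i(-a)^i\Lambda^i$, define
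\[
\Theta=\prod_{j=0}^4\lambda_{-a_j}\bigl(\pi_*(f^*\cE_j\otimes\cS_{\theta_j})\bigr).
\]
For $u_1,u_2,u_3\in K_T(X)$, put
\[
\cF(u_1,u_2,u_3)=\sum_{d\ge0}Q^d\,\chi\bigl(\cG_{d,3},\ \Theta\otimes \mathrm{ev}_1^*u_1\otimes \mathrm{ev}_2^*u_2\otimes \mathrm{ev}_3^*u_3\bigr).
\]
Modulo $Q$, the pairing $\cF(u_1,u_2,1)$ is $\chi(X,\Theta_0u_1u_2)$, where $\Theta_0=\prod_j\lambda_{-a_j}(\cE_j)$. Hence it is nondegenerate.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every $f\in R(G)$, the series $H_f$ exists and lies in $\ZZ[\ba][z^{\pm1}][[Q]]$. These series Poisson commute, and $H_{\se_1}=H$.
\item There is a unique $R(T)[\ba][[Q]]$-bilinear product $\star$ on $K_T(X)[\ba][[Q]]$ such that
\[
\cF(u_1\star u_2,u_3,1)=\cF(u_1,u_2,u_3).
\]
It is commutative and associative, with unit $1$. The resulting algebra $QK_T^{\ba}(X)$ has the presentation
\[
QK_T^{\ba}(X)\cong\frac{R(T)[\ba][z_1^{\pm1},\dots,z_n^{\pm1}][[Q]]}{\bigl(H_{\se_k}(z,Q)-\se_k(x)\mid 1\le k\le n\bigr)},
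\]
in which $z^\lambda$ reduces to $\cL_\lambda$ modulo $Q$.
\item At $\ba=0$, the algebra $QK_T^{\ba}(X)$ is the quantum $K$-ring of Givental and Lee, and $H_{\se_k}$ is the coefficient $F_k$ of the characteristic polynomial of the Lax matrix in \cite{IIKNY}.
\end{enumerate}
\end{thm}

In particular, the algebra does not depend on the choice in \eqref{eq:window}, up to isomorphism.

\section{The $J$-function}\label{sec:J}

\subsection{Splitting of the twisting class}
For $d>0$ and $k\in\{1,2\}$, let $\cM_{d,k}$ be obtained from $\overline M_{0,k}(X,d)$ by adjoining $r$-th roots of the smoothing parameters and of the cotangent line $L$ at the first marked point $p$. Define $\cS_\theta$ by \eqref{eq:gens}, taking the component of $p$ as the main component. For $\bb=(b_0,\dots,b_4)$, put
\[
\Theta'(\bb)=\prod_j\lambda_{-b_j}\bigl(L^{-\theta_j}\otimes\pi_*(f^*\cE_j\otimes\cS_{\theta_j}(-p))\bigr).
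\]

Suppose that a tail is attached over a fixed point of $\PP^1$, at which the cotangent line is $\Omega$. The product $\delta'\delta$ for its node generates $L\otimes\Omega$, where $L$ belongs to the tail. So a root of $\delta$ amounts to a root of $L$. By \eqref{eq:gens}, the sheaf $\cS_\theta$ is a direct sum at this node, and
\begin{equation}\label{eq:split}
\Theta=\Theta\boxtimes\Theta'(\bb),\qquad b_j=a_j\Omega^{-\theta_j}.
\end{equation}
For a node in $\cM_{d,k}$, the product $\delta'\delta$ generates the cotangent line of the new tail divided by the cotangent line at $p$. Hence, in the same way, $\Theta'(\bb)=\Theta'(\bb)\boxtimes\Theta'(\bb)$.

The forgetful map $\cG_{d,3}\to\cG_{d,0}$ is proper and birational, so the derived direct image of $\cO$ is $\cO$. It contracts only components of degree zero with one marked point and two nodes. On such a component $\cS_\theta$ is $\cO(-1)$. By \eqref{eq:gens}, the derived direct image of $\cS_\theta$ under the contraction is the pullback of $\cS_\theta$. Thus $\Theta$ is compatible with the forgetful map.

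\subsection{Reduction to line bundles}
The line bundle $f^*\cL_\lambda\bigl(-\sum\langle\lambda,d'\rangle K_{d'}\bigr)$ has degree zero on every component except the main one. It is therefore the pullback of $\cO(-\langle\lambda,d\rangle\infty)\boxtimes\cZ_\lambda$ for a line bundle $\cZ_\lambda$ on $\cG_{d,k}$, which is compatible with the forgetful map. Define an $R(T)[\ba][[Q]]$-linear functional on $R(T)[\ba][z^{\pm1}][[Q]]$ by
\[
\langle z^\lambda\rangle=\sum_dQ^d\chi(\cG_{d,0},\Theta\otimes\cZ_\lambda).
\]
The next lemma is a variant of the reconstruction argument of Lee and Pandharipande \cite{LP}.

\begin{lemma}\label{lem:reduce}
There are $\phi_\lambda\in\ZZ[\ba][z^{\pm1}][[Q]]$, with $\phi_0=1$ and $\phi_\lambda\equiv z^\lambda$ modulo $Q$, such that $\cF(\cL_\lambda,\cL_\mu,\cL_\nu)=\langle\phi_\lambda\phi_\mu\phi_\nu\rangle$.
\end{lemma}
\begin{proof}
Let $\cD_e\subset\cG_{d,3}$ be the reduced divisor on which the $i$-th marked point lies on a tail of degree $e>0$. It is smooth, since the tails containing that point have distinct degrees, and
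\[
\cD_e\cong\cG_{d-e,3}\times_X\cM_{e,2}.
\]
By an \emph{insertion} at $p_i$ we mean a line bundle $\cO(\sum_en_e\cD_e)$, where the integers $n_e$ are independent of $d$. Restricting the definition of $\cZ_\lambda$ to the marked point shows that $\mathrm{ev}_i^*\cL_\lambda$ is $\cZ_\lambda$ times an insertion.

Change the $n_e$ to zero one step at a time, in a fixed order on the degrees. An insertion then differs from $\cO$ by a signed sum of insertions restricted to the divisors $\cD_e$. On $\cD_e$, the class $\Theta$ splits by \eqref{eq:split}. The bundles $\cZ_\lambda$ and the insertions at the other two points come from the first factor. For $e'\neq e$, the divisor $\cD_{e'}$ restricts to $\cD_{e'-e}$ on the first factor if $e'>e$, and to a divisor on the second factor if $e'<e$; otherwise it is disjoint from $\cD_e$. Finally, the conormal bundle of $\cD_e$ is $L^{1/r}$ times the insertion $\cO(\sum_{e'}\cD_{e'})$ on the first factor.

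Pushing forward along the second factor produces a class in $K_G(X)[\ba]$, pulled back by $\mathrm{ev}_i$. This class is a combination of the $\cL_\lambda$. Hence, inside the generating function, every insertion equals the trivial one plus a $\ZZ[\ba]$-combination of terms $Q^e\cZ_\lambda\cdot(\text{insertion})$ with $e>0$. The coefficients do not depend on what is inserted elsewhere. Iterating at each of the three points, and then forgetting the points, proves the lemma.
\end{proof}

\subsection{Localization}
Let $\cM_d^o\subset\cM_{d,1}$ be the locus where $f(p)=o$, and let $\FF=\CC(\bb,q^{1/r})$. We relate the parameters by
\[
b_j=q^{\theta_j}a_j,\qquad \hat a_j=q^{\kappa_j}b_j=qa_j .
\]
Define $J=\sum_{d\ge0}J_dQ^d$ by $J_0=1$ and
\begin{equation}\label{eq:J}
J_d=\frac1{1-q^{-1}}\,\chi\Bigl(\cM_d^o,\frac{\Theta'(\bb)}{1-q^{-1/r}L^{1/r}}\Bigr)\in\FF(x).
\end{equation}
Let $\hat z^\lambda$ act on power series by $\hat z^\lambda\cdot Q^d=x^\lambda q^{-\langle\lambda,d\rangle}Q^d$.

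Let $\CC^*$ rotate $\PP^1$, with cotangent character $q^{-1}$ at $0$. A fixed curve in $\cG_{d,0}$ has a constant main component and tails of degrees $d_1$ and $d_2$ over $0$ and $\infty$. A tail over $0$ contributes the conormal lines $q^{-1}$ and $q^{-1/r}L^{1/r}$, and $\cZ_\lambda$ restricts to $q^{-\langle\lambda,d_1\rangle}\cL_\lambda$. As in \cite{GL}, localization and \eqref{eq:split} give
\begin{equation}\label{eq:graph}
\sum_dQ^d\chi^{G\times\CC^*}(\cG_{d,0},\Theta\otimes\cZ_\lambda)
=\sum_{w\in W}w\Bigl(\frac{\Theta_0(x)}{\prod_{\alpha\in R^+}(1-x^\alpha)}\,(\hat z^\lambda J)\,\overline J\Bigr).
\end{equation}
Here $\overline J$ is obtained from $J$ by inverting $q^{1/r}$ with $\ba$ fixed.

For $\alpha\in R^+$ and $m\in\ZZ$, let $Z_{\alpha,m}$ be the hypersurface $x^\alpha=q^m$. For $m\ge1$, put
\begin{equation}\label{eq:C}
C_{\alpha,m}=\frac{\prod_{j}\prod_{\beta\in R_j^+,\,s_\alpha\beta<0}\prod_{k=1}^{m\langle\beta,\alpha^\vee\rangle}(1-\hat a_jq^{-k}x^\beta)}
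{\prod_{\beta\in R^+,\,s_\alpha\beta<0}\prod_{k=1}^{m\langle\beta,\alpha^\vee\rangle}(1-q^{-k}x^\beta)},
\end{equation}
where the factor with $(\beta,k)=(\alpha,m)$ is omitted from the denominator. We call a series $\Phi=\sum_{d\ge0}\Phi_dQ^d$ over $\FF(x)$ \emph{admissible} if the only poles of $\Phi_d$ in the torus are simple poles on the $Z_{\alpha,m}$ with $m\ge1$, and
\begin{equation}\label{eq:rec}
(1-q^{-m}x^\alpha)\Phi_d(x)=C_{\alpha,m}\,\Phi_{d-m\alpha^\vee}(s_\alpha x)\qquad\text{on }Z_{\alpha,m}.
\end{equation}
We call a rational function \emph{bounded} if the Newton polytope in $x$ of its numerator lies in that of its denominator. Equivalently, its expansion in each generic direction $\sigma\in\mathbb R^n$ involves only monomials $x^\nu$ with $\langle\nu,\sigma\rangle\le0$. A bounded Laurent polynomial is constant.

\begin{lemma}\label{lem:loc}
The series $J$ is admissible. Moreover, for $d>0$ we have $(1-q^{-1})J_d=U_d+U'_d$, where:
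\begin{enumerate}
\item the expansion of $U_d$ in a generic direction has coefficients in $\CC[\bb,q^{\pm1/r}]$;
\item if $U_{d'}$ is bounded for all $0<d'<d$, then $U'_d$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply $T$-localization to \eqref{eq:J}, following \cite{Gi}. Let $U_d$ be the contribution of the fixed curves on which $p$ lies on a non-contracted component. This component is an $m$-fold cover of the invariant curve joining $o$ and $s_\alpha o$. Its cotangent character $\ell$ at $p$ satisfies $\ell^m=x^\alpha$, and on it
\[
\chi(f^*\cE_j(-p))=\sum_{\beta\in R_j^+}\frac{\ell(x^{s_\alpha\beta}-x^\beta)}{1-\ell},\qquad
\chi(f^*TX(-p))^*=\sum_{\beta\in R^+}\frac{x^{s_\alpha\beta}-x^\beta}{1-\ell}.
\]
Multiply the first expression by $b_j\ell^{-\theta_j}$, and remove the trivial character from the second. The resulting factor is $C_{\alpha,m}$ evaluated at $q=\ell$, with $\bb$ fixed.

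If the curve has no other component, its infinitesimal automorphisms contribute $1-\ell^{-1}$. Otherwise the splitting of $\Theta'$ and the smoothing of the next node reproduce \eqref{eq:J} at $s_\alpha o$. Averaging over the automorphisms of the cover and of $L^{1/r}$, we get
\[
U_d=\sum_{\alpha,m}\frac1{rm}\sum_{(\ell^{1/r})^{rm}=x^\alpha}
\frac{\bigl[C_{\alpha,m}\,(1-q^{-1})J_{d-m\alpha^\vee}(s_\alpha x)\bigr]_{q^{1/r}=\ell^{1/r}}}{1-q^{-1/r}\ell^{1/r}}.
\]
The numerators do not involve $q$, so (1) follows.

On the remaining fixed curves, $p$ lies on a contracted subcurve carrying $k\ge2$ branches of the preceding kind. Contracted components contribute nothing to $\Theta'$. Let $\mathcal N_k$ be $\overline M_{0,k+1}$ with $r$-th roots adjoined of the smoothing parameters and of the cotangent line $L_0$. Since $L_0\otimes L_i$ is the line bundle of the boundary divisors separating $0$ from $i$, each $L_i$ also acquires a root. Then
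\[
U'_d=\sum_{k\ge2}\Bigl[\sum_{\substack{d_1+\dots+d_k=d\\ d_i>0}}\chi\Bigl(\mathcal N_k,\frac{\bigotimes_iU_{d_i}|_{q^{-1/r}=L_i^{1/r}}}{1-q^{-1/r}L_0^{1/r}}\Bigr)\Bigr]^{S_k}.
\]
Here each $U_{d_i}$ is expanded in a generic direction $\sigma$ and viewed as a virtual representation. Equivariant tensor powers depend only on its class, and $T$ acts trivially on $\mathcal N_k$. So the condition $\langle\nu,\sigma\rangle\le0$ on weights is preserved, which gives (2).

As a function of $q^{1/r}$, the term $U'_d$ has poles only at roots of unity. Also, $J_d$ has no polar divisor independent of $q$, because $\cM_d^o$ is proper. Hence the poles of $J_d$ in $x$ come from the denominators displayed in $U_d$, and their residues give \eqref{eq:rec}.
\end{proof}

\begin{prop}\label{prop:bounded}
Every $J_d$ is bounded.
\end{prop}

The proof is given in Appendix \ref{app}. It is where \eqref{eq:window} is used.

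\begin{example}
Let $n=1$ and $g_k=e_k(a_1,\dots,a_4)$. Then $\cM_1^o$ is a point with automorphism group $\mu_r$, and $L=x^2$. Averaging over $\mu_r$ rounds each exponent $-k\theta_1$ up to an integer, so
\[
J_1=\frac{1-g_1x+qg_2-qg_3x+q^2g_4}{(1-q^{-1})(1-q^{-1}x^2)}.
\]
With the integral twist $\theta_1=0$, the numerator would be $\prod_j(1-a_jx)$, and $J_1$ would be unbounded.
\end{example}

\section{Difference equations}\label{sec:diff}

\subsection{The equation in the equivariant parameters}
Koornwinder's operator \cite{Ko} is $D=\sum_{\mu=\pm\ve_i}A_\mu(x)(T_\mu-1)$. Here $T_\mu g(x)=g(q^\mu x)$, $A_{-\mu}(x)=A_\mu(x^{-1})$, and
\[
A_{\ve_i}(x)=\frac{\prod_{j=1}^4(1-\hat a_jx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{k\ne i}\frac{(1-\hat a_0x_ix_k)(1-\hat a_0x_i/x_k)}{(1-x_ix_k)(1-x_i/x_k)}.
\]
Put
\[
c(x)=\frac{\prod_{j=0}^4\prod_{\beta\in R_j^+}(\hat a_jx^\beta;q)_\infty}{\prod_{\beta\in R^+}(x^\beta;q)_\infty},\qquad
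D_Q=\sum_\mu A_\mu(x)(Q^{-\mu}T_\mu-1).
\]

\begin{prop}\label{prop:Dx}
There is a scalar Laurent series $E(Q)$ such that $D_Q(cJ)=E(Q)\,cJ$.
\end{prop}
\begin{proof}
The coefficients $A_\mu(x)c(q^\mu x)/c(x)$ of $c^{-1}D_Qc$ are bounded rational functions. They have poles only on the $Z_{\alpha,m}$ with $m\in\ZZ$, since the numerator of $A_\mu$ cancels every pole involving an $\hat a_j$. By Proposition \ref{prop:bounded}, the coefficients of $c^{-1}D_Q(cJ)$ have the same two properties.

Specialize $q^{1/r}$ and $\bb$ to algebraically independent complex numbers with $|q|<1$. Let $O$ be the orbit under $W\ltimes q^{\ZZ^n}$ of a very general point of some $Z_{\alpha,m}$. Its points have stabilizers of order two. Let $\varphi$ be a holomorphic germ at one point of $O$, extended by zero near the others. For a series $\Phi$, define a $W$-invariant family of meromorphic germs along $O$ by
\[
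F_{\Phi,\varphi}(x)=\sum_{w,d}c(wx)\Phi_d(wx)\varphi(q^{-d}wx).
\]
Up to the action of $W$, each germ has the form
\begin{equation}\label{eq:pair}
c(x)\Phi_d(x)\varphi(q^{-d}x)+c(s_\alpha x)\Phi_{d-m\alpha^\vee}(s_\alpha x)\varphi(q^{m\alpha^\vee-d}s_\alpha x)
\end{equation}
near a point of $Z_{\alpha,m}$ with $m\ge0$. The two arguments of $\varphi$ agree on $Z_{\alpha,m}$, and their difference vanishes there to first order.

For $m\ge1$, cancelling infinite products shows that $(1-q^mx^{-\alpha})c(s_\alpha x)/c(x)=C_{\alpha,m}$ on $Z_{\alpha,m}$. So for $\Phi=J$, the residues in \eqref{eq:pair} cancel by \eqref{eq:rec}. For $m=0$ they cancel by symmetry. Thus $F_{J,\varphi}$ is holomorphic.

The operator $D$ preserves $W$-invariant holomorphic germs along $O$. Indeed, its simple poles on the mirrors of $W$ cancel by invariance, and $T_{\pm\ve_i}F-F$ vanishes where $qx_i^{\pm2}=1$. Now let $E$ be any scalar Laurent series, and put $\Phi=c^{-1}D_Q(cJ)-EJ$. We have $DF_{J,\varphi}=F_{c^{-1}D_Q(cJ),\varphi}$, so $F_{\Phi,\varphi}$ is holomorphic for all $\varphi$. It follows that each $c\,\Phi_d$ has at most simple poles.

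Let $d$ be minimal with $\Phi_d\ne0$. For $m\ge1$ the second term of \eqref{eq:pair} vanishes, so $\Phi_d$ has no pole on $Z_{\alpha,m}$. For $m\le0$ it has none either, because $c$ already has a pole there. Hence $\Phi_d$ is a bounded Laurent polynomial, that is, a constant. Adding $\Phi_dQ^d$ to $E$ and continuing proves the proposition.
\end{proof}

\subsection{The equation in the Novikov variables}
Let $P_\lambda(x)$ be the monic Koornwinder polynomial, an eigenfunction of $D$. Put $\hat\tau_i=\hat a_1\hat a_0^{\,n-i}$. The dual parameters are
\[
a_0^*=\hat a_0,\qquad a_1^*=(\hat a_1\hat a_2\hat a_3\hat a_4/q)^{1/2},\qquad a_j^*=\hat a_1\hat a_j/a_1^*\quad(2\le j\le4).
\]
Let $A_\mu^*$ and $c^*$ be $A_\mu$ and $c$ with these parameters, and put $\xi_i=a_1^*\hat a_0^{\,n-i}Q^{\ve_i}$. We use the Pieri and evaluation formulas of van Diejen \cite{vD2}, which hold for all parameters by Sahi's duality theorem \cite{Sa}. They state that $p_\lambda=\hat\tau^\lambda c^*(\xi)P_\lambda$, with $Q^{\ve_i}=q^{\lambda_i}$, satisfies
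\begin{equation}\label{eq:pieri}
(\se_1(x)-\se_1(\hat\tau))\,p_\lambda=\hat\tau_1^{-1}\sum_{\mu=\pm\ve_i}A_\mu^*(\xi)(p_{\lambda+\mu}-p_\lambda).
\end{equation}
Accordingly, define
\[
\hat H=\se_1(\hat\tau)+\hat\tau_1^{-1}\sum_{\mu=\pm\ve_i}A^*_\mu(\xi)(\hat\tau^\mu\hat z^{-\mu}-1).
\]
The coefficient of $\hat z^{\mp\ve_i}$ is a power series in $Q$ over $\ZZ[\ba,q^{\pm1}]$ with constant term $1$, and it equals $B_i^\pm$ at $q=1$. Thus $\hat H$ quantizes \eqref{eq:H}. Let $\mathfrak D=\ZZ[\ba,q^{\pm1/r}][\hat z^{\pm1}][[Q]]$ be the ring of difference operators.

\begin{thm}\label{thm:quantum}
There are a scalar series $\gamma(Q)$ with constant term $1$ and commuting operators $\hat H_f\in\mathfrak D$, for $f\in R(G)$, such that
\[
\hat H_f(\gamma J)=f(x)\,\gamma J,\qquad \hat H_f|_{Q=0}=f(\hat z),\qquad \hat H_{\se_1}=\hat H.
\]
Moreover, conjugation by $\gamma$ is an automorphism of $\mathfrak D$.
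\end{thm}
\begin{proof}
We first treat $\hat H$. Since $J_d$ is bounded, $cJ$ expands as a power series in $x_1/x_2,\dots,x_{n-1}/x_n,x_n$. Let $\gamma_1(Q)$ be its constant term in these variables, and put $\Psi=cJ/\gamma_1=\sum_\beta\psi_\beta x^\beta$, so that $\psi_0=1$.

The constant terms of $A_{\ve_i}$ and $A_{-\ve_i}$ are $\hat a_0^{\,i-1}$ and $(a_1^*)^2\hat a_0^{\,2n-i-1}$. These are distinct monomials. Hence the equation $D_Q\Psi=E\Psi$ determines $E$, and then determines the $\psi_\beta$ recursively. The $\psi_\beta$ are rational functions of $Q$, regular at the points $Q^{\ve_i}=q^{\lambda_i}$. At such a point, with $\lambda$ a partition, $x^\lambda P_\lambda$ solves the same recursion, so $\Psi=x^\lambda P_\lambda$ there. The strict partitions give a Zariski dense set of points. Therefore \eqref{eq:pieri} implies $\hat H(c^*(\xi)\Psi)=\se_1(x)c^*(\xi)\Psi$, coefficient by coefficient in $x$. With $\gamma=c^*(\xi)/\gamma_1$, this says that $\hat H(\gamma J)=\se_1(x)\gamma J$.

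Next we construct $\hat H'_f\in\mathfrak D$ with $\hat H'_fJ=f(x)J$, starting from $f(\hat z)$. Suppose that $\Phi=(\hat H'-f(x))J$ has a minimal nonzero coefficient $\Phi_d$, for some $\hat H'\in\mathfrak D$. The coefficients of the left side of \eqref{eq:graph} lie in $R(G)[\ba,q^{\pm1/r}]$. Hence, for every $\lambda$, so does
\[
\sum_ww\Bigl(\frac{x^\lambda\,\Theta_0\Phi_d}{\prod_{\alpha\in R^+}(1-x^\alpha)}\Bigr).
\]
The Euler pairing on $K_G(X)=R(T)$ is perfect over $R(G)$ \cite{KL}. So $\Theta_0\Phi_d$ lies in $R(T)[\ba,q^{\pm1/r}]$. Since $\Phi_d$ is polynomial in $\ba$ and $\Theta_0\equiv1$ modulo $\ba$, the same holds for $\Phi_d$. Subtracting $Q^d\Phi_d(\hat z)$ from $\hat H'$ removes this coefficient, and we continue.

An operator in $\FF[\hat z^{\pm1}][[Q]]$ that annihilates $J$ is zero, as its minimal term shows. Thus the $\hat H'_f$ commute, and $\hat H'_{\se_1}=\gamma^{-1}\hat H\gamma$. Comparing the coefficients of $\hat z^{\pm\ve_i}$ gives $\gamma^{-1}\hat z^{\pm\ve_i}\gamma\in\mathfrak D$. These operators are congruent to $\hat z^{\pm\ve_i}$ modulo $Q$, so conjugation by $\gamma$ is an automorphism of $\mathfrak D$. Put $\hat H_f=\gamma\hat H'_f\gamma^{-1}$.
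\end{proof}

At $\ba=0$, this identifies the $J$-function of $X$, up to a scalar series, as an eigenfunction of a limit of van Diejen's operator. Such a limit was anticipated in the introduction of \cite{IIKNY}.

\subsection{Proof of Theorem \ref{thm:main}}
Let $H_f$ and $H'_f$ be the specializations of $\hat H_f$ and $\hat H'_f$ at $q^{1/r}=1$. Since the operators commute, the $H_f$ Poisson commute. This proves (1).

Apply $\hat z^\lambda(\hat H'_f-f(x))J=0$ in \eqref{eq:graph}, and put $q^{1/r}=1$ on its left side. We find that $\langle\,\cdot\,\rangle$ vanishes on the ideal $I'$ generated by the $H'_{\se_k}-\se_k(x)$. Put $A=R(T)[\ba][z^{\pm1}][[Q]]/I'$. By Theorem \ref{thm:quantum}, a substitution $z_i\mapsto\gamma_i(Q)z_i$ with $\gamma_i\in1+(Q)\ZZ[\ba][[Q]]$ identifies $A$ with the quotient in (2).

By Steinberg's theorem \cite{St}, $K_T(X)=R(T)\otimes_{R(G)}R(T)$ has an $R(T)$-basis of line bundles $\cL_\lambda$ that includes $1$. Sending these to the $\phi_\lambda$ of Lemma \ref{lem:reduce} defines an $R(T)[\ba][[Q]]$-linear map
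\[
\phi:K_T(X)[\ba][[Q]]\to A,\qquad \phi(1)=1,\qquad \cF(u_1,u_2,u_3)=\langle\phi(u_1)\phi(u_2)\phi(u_3)\rangle .
\]
Modulo $Q$ it is an isomorphism, so it is surjective by completeness. It is injective because $\cF(u_1,u_2,1)$ is nondegenerate. Thus $u_1\star u_2=\phi^{-1}(\phi(u_1)\phi(u_2))$ satisfies the required identity, and it is the only product that does. This proves (2).

At $\ba=0$ we have $\Theta=1$, and adjoining roots does not change the Euler characteristic of a class pulled back from $\overline M_{0,3}(X,d)$. So $\cF$ is the usual three-point function, and $\cF(u_1,u_2,1)$ is the quantum pairing by the string equation \cite{Lee}. Hence $\star$ is the usual quantum product. By Example \ref{ex:toda}, $H$ specializes to $F_1$. The $F_k$ are conserved under the flow of $F_1$ and reduce to $\se_k(z)$ at $Q=0$ \cite{IIKNY}. Lemma \ref{lem:unique} now gives (3).\qed

\section{Summary and discussions}

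We have realized the full Koornwinder--van Diejen system, at the classical and the quantum level, in the twisted quantum $K$-theory of the type C flag variety. The relativistic Toda lattice of type B is the point where the twist disappears.

Several questions are left open. We have not computed the scalar series $\gamma$, which does not enter the presentation. We do not claim that the range \eqref{eq:window} is optimal, and we have not treated partial flag varieties. It would also be interesting to describe the B\"acklund transformation of \cite{IIKNY} in the five-parameter setting.

\appendix
\section{Proof of Proposition \ref{prop:bounded}}\label{app}

For $\omega\in\{-1,0,1\}$, give $\FF$ the non-archimedean absolute value that is trivial on $\CC(\bb)$ and has $\log|q|=\omega$. For $\omega=0$ it is trivial. For $\sigma\in\mathbb R^n$, the Gauss norm on $\FF(x)$ is determined by
\[
\Bigl|\sum g_\nu x^\nu\Bigr|_\sigma=\max_\nu|g_\nu|e^{\langle\nu,\sigma\rangle}.
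\]
If $\sigma$ lies on the \emph{wall} $\langle\alpha,\sigma\rangle=m\omega$, there is likewise a Gauss norm on each component of $Z_{\alpha,m}$. A function is bounded if and only if $|g|_\sigma\le1$ for $\omega=0$ and all $\sigma$.

Write $u^+=\max(u,0)$, and define
\[
\psi(\sigma)=\kappa_0\sum_{\beta\in R_0^+}\langle\beta,\sigma\rangle^++(4\kappa-1)\sum_i\sigma_i^+ .
\]
This function is nonnegative, positively homogeneous and subadditive, and $\psi(\pm\ve_i)<1$ by \eqref{eq:window}. It differs from a $W$-invariant function by $\langle\varrho,\sigma\rangle$, where $\varrho_i=\kappa_0(n-i)+2\kappa-\frac12$. Note that $\langle\varrho,\alpha^\vee\rangle>0$ for $\alpha\in R^+$.

\begin{lemma}\label{lem:C}
On each component of $Z_{\alpha,m}$,
\[
\log|C_{\alpha,m}|_\sigma\le\psi(\sigma)-\psi(s_\alpha\sigma)=m\omega\langle\varrho,\alpha^\vee\rangle .
\]
If $\omega=-1$, then also $\log|C_{2\ve_i,1}|_\sigma\le1-4\kappa$.
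\end{lemma}
\begin{proof}
Each factor $1-u$ in \eqref{eq:C} has norm $\max(1,|u|_\sigma)$. Fix $\beta$, and put $\mu_k=\langle\beta,\sigma\rangle-k\omega$ for real $k$. The function $\mu_k^+$ is convex in $k$. For $\beta\in R_0^+$, the $k$-th factors contribute
\[
\mu^+_{k-\kappa_0}-\mu_k^+\le\kappa_0(\mu_{k-1}^+-\mu_k^+).
\]
For $\beta=\ve_i$, group the four $k$-th factors of the numerator with the factors $2k-1$ and $2k$ of the root $2\ve_i$. They contribute
\[
4\mu^+_{k-\kappa}-2\mu^+_{k-1/2}-2\mu_k^+\le(4\kappa-1)(\mu^+_{k-1}-\mu_k^+).
\]
The sums over $k$ telescope and end at $\mu_{m\langle\beta,\alpha^\vee\rangle}=\langle s_\alpha\beta,\sigma\rangle$. This gives the first bound. For the second, the roots in $R_0^+$ contribute at most $0$. For $\beta=\ve_i$ we have $\mu_k=k-\frac12$, so the left side of the last inequality equals $1-4\kappa$.
\end{proof}

From now on we fix $d>0$ and consider series only in degrees at most $d$.

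\begin{lemma}\label{lem:toric}
Suppose that $\Phi$ is admissible and that $\Phi_{d'}$ is bounded for $d'<d$. Then $\Phi_d$ is the sum of a bounded function and a Laurent polynomial.
\end{lemma}
\begin{proof}
Let $Y$ be the smooth complete toric variety of the fan of Weyl chambers. Each $x^\alpha$ extends to a morphism $Y\to\PP^1$. Let $Z\subset Y$ be the closure of the union of the finitely many $Z_{\alpha,m}$ with $m\geq1$ and $m\alpha^\vee\le d$. The bounded functions with at most simple poles on these hypersurfaces are the sections of $\cO_Y(Z)$.

The polar part of $\Phi_d$ is a section of $\cO_Z(Z)$ over $Z\cap T$. The generic points of $Z\setminus T$ lie in orbits of codimension one, and each of them lies on the closure of only one hypersurface $Z_{\alpha,k}$, $k\in\ZZ$. At these points the residue \eqref{eq:rec} is regular, by the hypothesis and Lemma \ref{lem:C} with $\omega=0$. Since $Z$ is Cohen--Macaulay, the section extends to all of $Z$. Since $H^1(Y,\cO_Y)=0$, it lifts to a section of $\cO_Y(Z)$.
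\end{proof}

Now let $\omega=\pm1$. For $\sigma$ off the walls, a coefficient $g$ of an admissible series has a Laurent expansion $\sum g_\nu^\sigma x^\nu$ over the completion of $\FF$, and $|g|_\sigma=\max|g^\sigma_\nu|e^{\langle\nu,\sigma\rangle}$. No wall with $m\ge1$ passes through $\sigma=0$. We call $g$ \emph{small} if $|g|_0\le1$ when $\omega=1$, and if $|g|_0<|q|$ when $\omega=-1$. By \eqref{eq:J}, the function $J_d$ is regular at $q=\infty$ and is $O(q^{1+1/r})$ at $q=0$. So $J_d$ is small in both cases, for every $d>0$.

\begin{lemma}\label{lem:small}
Let $\omega=\pm1$. Let $\Phi$ be admissible with bounded coefficients and $\Phi_0=1$. Suppose that $(\Phi_{d'})^0_0=0$ for all $d'>0$. Then $\Phi_{d'}$ is small for all $d'>0$.
\end{lemma}
\begin{proof}
Let $g=\Phi_{d'}$, and let $\mathrm{Res}$ denote the right side of \eqref{eq:rec}. When $\sigma$ crosses a wall at a general point $\sigma'$, the expansion of $g$ changes by $\pm\mathrm{Res}\cdot\sum_{k\in\ZZ}(q^{-m}x^\alpha)^k$. So $g_\nu^\sigma$ changes by an element of absolute value at most $|\mathrm{Res}|_{\sigma'}e^{-\langle\nu,\sigma'\rangle}$, where we take the maximum over the components of $Z_{\alpha,m}$. If $\langle\nu,\eta\rangle>0$, then boundedness forces $g_\nu^{\sigma+u\eta}=0$ for large $u$. Hence, for generic such $\eta$,
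\begin{equation}\label{eq:max}
|g_\nu^\sigma|\le\max_{\sigma'}|\mathrm{Res}|_{\sigma'}e^{-\langle\nu,\sigma'\rangle},
\end{equation}
where $\sigma'$ runs over the points at which the ray $\sigma+\mathbb R_{>0}\eta$ meets the walls. For $\nu=0$ and generic $\sigma$, the same bound holds with the segment from $\sigma$ to $0$, since $g_0^0=0$.

Let $\omega=1$. We show by induction on $d'$ that $\log|\Phi_{d'}|_\sigma\le\psi(\sigma)$ for all $\sigma$. By the induction hypothesis and Lemma \ref{lem:C}, $\log|\mathrm{Res}|_{\sigma'}\le\psi(\sigma')$. For $\nu\ne0$, choose $\eta$ close to a suitable $\pm\ve_i$, so that $\langle\nu,\eta\rangle>\psi(\eta)$. Then $\psi(\sigma')-\langle\nu,\sigma'\rangle\le\psi(\sigma)-\langle\nu,\sigma\rangle$ along the ray. For $\nu=0$, we have $\psi(\sigma')\le\psi(\sigma)$ along the segment. So \eqref{eq:max} gives the claim for generic $\sigma$, and then for all $\sigma$ by continuity. Taking $\sigma=0$ shows that $g$ is small.

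Let $\omega=-1$. The same induction, with $0$ in place of $\psi$, gives $|\Phi_{d'}|_\sigma\le1$ for all $\sigma$. Thus $|\mathrm{Res}|_{\sigma'}\le|C_{\alpha,m}|_{\sigma'}$, and
\[
\log|\mathrm{Res}|_{\sigma'}\le-\delta_0,\qquad\text{where }\delta_0=\min_{\alpha\in R^+}\langle\varrho,\alpha^\vee\rangle>0 .
\]
Apply \eqref{eq:max} at $\sigma=0$, letting $\eta$ tend to the vector with entries $\frac12\operatorname{sgn}\nu_i$. All roots have absolute value at most $1$ on this vector, so in the limit the ray $u\eta$ meets no wall for $u<1$. We get
\[
\log|g_\nu^0|\le-\delta_0-\tfrac12\sum_i|\nu_i| ,
\]
which is less than $-1$ unless $\nu=\pm\ve_i$. For $\nu=\pm\ve_i$, let $\eta$ tend to $\nu$. The only wall that can be met for $u<1$ is that of $Z_{2\ve_i,1}$, at $u=\frac12$. Lemma \ref{lem:C} then gives
\[
\log|g^0_\nu|\le\max\bigl(-\delta_0-1,\ \tfrac12-4\kappa\bigr)<-1,
\]
because $\kappa>\frac38$.
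\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We prove by induction on $d$ that $J_d$ and $U_d$ are bounded. By Lemma \ref{lem:loc}(2), $U'_d$ is bounded, so it suffices to treat $J_d$. By Lemma \ref{lem:toric}, $J_d=\Phi_d+g$, where $\Phi_d$ is bounded and $g=\sum g_\nu x^\nu$ is a Laurent polynomial with $g_0=0$. Put $\Phi_{d'}=J_{d'}$ for $d'<d$. Then $\Phi$ is admissible with bounded coefficients.

Let $\omega=\pm1$, and let $\zeta=\sum\zeta_{d'}Q^{d'}$, where $\zeta_{d'}=(\Phi_{d'})_0^0$. For $0<d'<d$, the scalar $\zeta_{d'}$ is small because $J_{d'}$ is. Lemma \ref{lem:small} applies to $\Phi/\zeta$. Hence
\[
\Phi_d-\zeta_d=\sum_{d'<d}\zeta_{d'}(\Phi/\zeta)_{d-d'}
\]
is small. Since $J_d$ is small, so is $g+\zeta_d$. Therefore every $g_\nu$ is small for both values of $\omega$.

Suppose that $g\neq0$. Choose a generic direction $\sigma$ in which the leading exponent $\nu$ of $g$ satisfies $\langle\nu,\sigma\rangle>0$. Since $\Phi_d$ and $U'_d$ are bounded, $(1-q^{-1})g_\nu$ is the coefficient of $x^\nu$ in the expansion of $U_d$ in this direction. By Lemma \ref{lem:loc}(1), it is a Laurent polynomial in $q^{1/r}$. Smallness means that it is regular at $q=\infty$ and vanishes at $q=0$. So it is zero, a contradiction. Hence $J_d=\Phi_d$ is bounded.
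\end{proof}

\end{document}
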